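\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\als}{\alpha_s}
\newcommand{\MSbar}{$\overline{\mathrm{MS}}$}
\newcommand{\hsig}{\hat\sigma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\qv}{{\bf q}}
\newcommand{\nv}{{\bf n}}

\title{Corrections linear in the quark mass to Drell--Yan processes with lepton cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relation between Drell--Yan cross sections with massive quarks and those of the massless \MSbar\ scheme is extended to the first power correction. With the usual cuts on lepton transverse momenta this correction is linear in the mass. At NLO it is derived in closed form for all channels of the charged and neutral current processes, which gives subtraction terms accurate up to $m^2/Q^2$. From transverse momentum factorization an all-order formula is obtained. It yields the complete linear $b$-quark mass term at NNLO and its two highest logarithms at every order.
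\end{abstract}

\section{Introduction}

Charged (CC) and neutral (NC) current Drell--Yan (DY) processes~\cite{DY} are measured at the LHC inside cuts on the lepton momenta, with an accuracy approaching one per mille. At this level one needs to know how closely a calculation with massless quarks reproduces one with massive quarks.

Andonov et al.~\cite{SANC} computed the NLO QCD corrections with massive quarks and found the terms whose subtraction gives the \MSbar\ result as the masses tend to zero. Massless calculations have since reached N$^3$LO~\cite{N3LO}. Power corrections in the mass have been included numerically. This was done at NLO for massive incoming quarks~\cite{KN,Gauld}, and at NNLO and partly at N$^3$LO for heavy quarks produced in the collision~\cite{Gauld}; see also Refs.~\cite{CM,Biello}. Ref.~\cite{Gauld} fits them by even powers of the mass times logarithms. The mass dependence of the spectrum in the transverse momentum $q_T$ of the pair is described by the factorization theorem of Ref.~\cite{PSST}, which follows earlier work~\cite{NKOY}.

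It is also known that symmetric and asymmetric lepton cuts make the acceptance linear in $q_T$~\cite{ET,EMST,SS}. This has been studied as a source of slicing errors and of sensitivity to low scales. It suggests a term linear in the quark mass, but to our knowledge that term has not been calculated.

In this paper we calculate it. At NLO we start from the exact matrix elements and improve the subtraction of Ref.~\cite{SANC} by one power of the mass, see Eq.~(\ref{hadNLO}). Beyond NLO we assume transverse momentum factorization, in a form stated in Section~4.1. We obtain the all-order formula (\ref{master}), the NNLO term (\ref{hadNNLO}) and the logarithmic series (\ref{towerqq}), (\ref{towergg}).

The second and third sections treat the quark--antiquark and quark--gluon processes at NLO. The fourth deals with higher orders, and the fifth collects the results on the hadronic level. The size of the effect is estimated in the last section.

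\section{Quark--antiquark Drell--Yan processes}

\subsection{Lepton cuts at small transverse momentum}

Let $p_3,p_4$ be the momenta of the leptons, taken massless, and let $q=p_3+p_4$, $Q^2=q^2$. The larger and the smaller of $p_{3T},p_{4T}$ are denoted by $p_>$ and $p_<$. An observable is a weight $w(p_>,p_<;p_3,p_4)$ which is smooth in all its arguments and vanishes when $p_<$ or $Q$ is below some positive value. We define
\begin{equation}
w'=\left(\frac{\partial w}{\partial p_<}-\frac{\partial w}{\partial p_>}\right)_{q_T=0}.
\end{equation}
The Born cross section with weight $w$ is $\hsig_0[w]$. We write $\hsig_0[w](z)$ when the momentum of the radiating parton is multiplied by $z$.

Sharp cuts are included as distributions in the position of the cut, that is, after averaging this position with any fixed smooth profile. The symmetric cut $p_<>p_c$ has $w'=\delta(p_T-p_c)$, so that $\hsig_0[w']$ is the Born lepton spectrum $d\hsig_0/dp_T$ at the cut. The asymmetric cut $p_>>p_c$, with a lower threshold for $p_<$, has the opposite sign. A cut on the product $p_{3T}p_{4T}$ has $w'=0$.

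Extend $w$ smoothly to the other ordering of its first two arguments and split it into symmetric and antisymmetric parts. This gives
\begin{equation}
w=w_e+|p_{3T}-p_{4T}|\,w_o,\qquad w_o\big|_{q_T=0}=-\tfrac12 w',
\label{split}
\end{equation}
with $w_e,w_o$ smooth functions of the lepton momenta. We reach the rest frame of the pair by a longitudinal and then a transverse boost~\cite{CS}. Let $\vartheta$ be the polar angle of a lepton there and $\varphi$ its azimuth relative to the transverse vector $\qv$. Then
\begin{equation}
|p_{3T}-p_{4T}|=q_T|\cos\varphi|\,
\frac{\sqrt{Q^2+q_T^2}\,\sin\vartheta}{p_{3T}+p_{4T}},
\label{kink}
\end{equation}
and the fraction equals 1 at $q_T=0$.

Let $N$ be a smooth function of the momenta. Integrate $Nw$ over the lepton angles, referred to fixed axes, and average over the direction of $\qv$. Apart from the explicit factor $q_T$ in (\ref{kink}), both terms of (\ref{split}) give smooth even functions of $q_T$. Such functions are smooth in $q_T^2$~\cite{Whitney}. Since the average of $|\cos\varphi|$ is $2/\pi$, the result is
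\begin{equation}
\begin{gathered}
G=G_e(q_T^2)+q_T\,G_o(q_T^2),\\
G_e(0)=\int d\Omega\,Nw,\qquad G_o(0)=-\frac1\pi\int d\Omega\,Nw',
\end{gathered}
\label{G}
\end{equation}
where $G_e,G_o$ are also smooth in the remaining variables. The slope $G_o(0)$ is the known linear dependence of the acceptance~\cite{ET,SS}.

All quark masses are taken of the same order $m$. The symbol $\Ot(m^2)$ means $m^2/Q^2$ times powers of $\ln(Q/m)$. We denote by $\Delta\sigma$ the massive cross section minus its small-mass limit, in which logarithms and constants are kept. After the subtraction of Ref.~\cite{SANC}, $\Delta\sigma$ is the difference from the \MSbar\ result.

\subsection{Hard gluon contribution}

Consider $q(p_1)+\bar q(p_2)\to\ell\bar\ell+g(k)$ with masses $m_1,m_2$. In the partonic c.m.s.\ the quarks have momentum $p$ and energies $E_i=e_ip$, so that $e_i^2-1=m_i^2/p^2$. Let $\omega$ be the gluon energy and $c$ the cosine of its angle to quark $i$. Then $p_i\cdot k=\omega p(e_i-c)$ and $q_T=\omega\sqrt{1-c^2}$.

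The squared amplitude has at most a double pole in $p_i\cdot k$. Its coefficient is proportional to $m_i^2$, because
\[
(\not\!p_i-\not\!k+m_i)(4m_i-2\!\not\!p_i)(\not\!p_i-\not\!k+m_i)=O(p_i\cdot k)+O(m_i^2).
\]
After partial fractions, and with the index $i$ suppressed, each incoming leg contributes exactly
\begin{equation}
\int\frac{d\omega}{\omega}\int_{-1}^1dc
\left[\frac{G^{(1)}}{e-c}+\frac{m^2G^{(2)}}{(e-c)^2}\right],\qquad
G^{(n)}=G^{(n)}_e+\omega\sqrt{1-c^2}\,G^{(n)}_o .
\label{hard}
\end{equation}
By (\ref{G}), the functions $G^{(n)}_{e,o}$ are smooth in $\omega$, $c$, $m_1^2$, $m_2^2$ and $m_1m_2$. We move $G_e^{(n)}|_{\omega=0}$, integrated up to a fixed energy, to the soft contribution. The remaining integral over $\omega$ has a smooth integrand on a finite interval. Setting the masses to zero inside $G^{(n)}_{e,o}$ then changes it by $\Ot(m^2)$.

Write each function as its value at $c=1$ plus $(1-c)$ times a smooth function. The second part gives a constant plus $\Ot(m^2)$, since
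\[
\frac{1-c}{e-c}=1-\frac{e-1}{e-c},\qquad e-1=O(m^2).
\]
The first part requires four integrals:
\begin{equation}
\begin{aligned}
\int\frac{dc}{e-c}&=\ln\frac{4p^2}{m^2}+O(m^2),&
\int\frac{m^2\,dc}{(e-c)^2}&=2p^2,\\
\int\frac{\sqrt{1-c^2}\,dc}{e-c}&=\pi\Big(e-\frac mp\Big),&
\int\frac{m^2\sqrt{1-c^2}\,dc}{(e-c)^2}&=\pi(mpe-m^2).
\end{aligned}
\end{equation}
Thus the only linear term in (\ref{hard}) is
\begin{equation}
\pi m\int d\omega\left[-\frac1p\,G_o^{(1)}+p\,G_o^{(2)}\right]_{c=1}.
\label{lin}
\end{equation}

The values at $c=1$ are fixed by the quasi-collinear limit~\cite{QC}, which has no azimuthal correlation with the leptons:
\begin{equation}
d\hsig=\frac{\als}{2\pi}C_F\,dz\,dk_T^2
\left[\frac{1+z^2}{(1-z)D}-\frac{2z(1-z)m^2}{D^2}\right]d\hsig_0(z),
\label{qcqq}
\end{equation}
where $D=k_T^2+(1-z)^2m^2$. In this limit $\omega=(1-z)p$ and $D=2\omega^2(e-c)$. Comparison with (\ref{hard}) gives
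\begin{equation}
G_e^{(1)}=\frac{\als}{2\pi}C_F(1+z^2)\,\hsig_0[w](z),\qquad
G_e^{(2)}=-\frac{\als}{2\pi}C_F\frac{z}{p^2}\,\hsig_0[w](z).
\end{equation}
By (\ref{G}), $G_o^{(n)}$ follows on replacing $w$ by $-w'/\pi$. We insert this in (\ref{lin}) and obtain
\begin{equation}
\Delta\hsig_{q\bar q}=\frac{\als}{2\pi}C_F\sum_{i=1,2}m_i
\int_0^1dz\,(1+z+z^2)\,\hsig_0[w'](z)+\Ot(m^2).
\label{qq}
\end{equation}

\subsection{Virtual and soft gluon contribution}

It remains to check that these terms add nothing to (\ref{qq}). They have Born kinematics, so (\ref{kink}) vanishes. They reduce to one-dimensional integrals of rational functions and logarithms with the denominators
\[
e_i-c\qquad\mbox{or}\qquad ym_1^2+(1-y)m_2^2-y(1-y)\hat s,
\]
where $y$ is a Feynman parameter. The zeros of these denominators are analytic in $m_1^2,m_2^2$ and lie at distances of order $m^2$ from the end points. The expansion of the infrared finite sum therefore contains only logarithms and integer powers of $m_1^2$, $m_2^2$, $m_1m_2$. Hence Eq.~(\ref{qq}) is the full result for both the CC and the NC process.

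\section{Quark--gluon Drell--Yan processes}

Consider $g(p_5)+q(p_2)\to\ell\bar\ell+q'(k)$, where $m$ is now the mass of the outgoing quark. We direct the gluon along the third axis and put
\[
k^\pm=k^0\pm k^3,\qquad \tau=k^+k^-=k_T^2+m^2 .
\]
The only singular denominator is $2p_5\cdot k=p_5^+k^-$, and its double pole again comes with $m^2$. The phase space is proportional to $d\tau\,dk^+/k^+$. By (\ref{G}) the exact cross section is
\begin{equation}
\begin{gathered}
\hsig_{qg}=\int_{m^2}^\infty d\tau\left[A_e(\tau)+\sqrt{\tau-m^2}\,A_o(\tau)\right],\\
A_{e,o}=\int\frac{dk^+}{k^+}\left[\frac{G^{(1)}_{e,o}}{k^-}+\frac{m^2G^{(2)}_{e,o}}{(k^-)^2}\right].
\end{gathered}
\end{equation}
The functions $G^{(n)}_{e,o}$ are smooth and have bounded support in $k^\pm\ge0$. This representation includes the region where the outgoing quark is soft.

Replacing $G^{(n)}(k^+,\tau/k^+)$ by its massless value at $k^-=0$ makes an error bounded by a constant times $m^2+\min(1,\tau/k^+)$. Hence, for both $A_e$ and $A_o$,
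\begin{equation}
A=\frac{a_1}{\tau}+\frac{m^2a_2}{\tau^2}+r(\tau)+O\Big(\frac{m^2}{\tau}\Big),\qquad
a_n=\int dk^+(k^+)^{n-1}G^{(n)}(k^+,0),
\end{equation}
where $r(\tau)=O(\ln\tau)$ does not depend on the masses.

The terms of $A_e$ give a logarithm, a constant and $\Ot(m^2)$. The remainder $r$ in $A_o$ gives a constant and $\Ot(m^2)$, since $\sqrt\tau-\sqrt{\tau-m^2}\le m^2/\sqrt\tau$. For the pole terms of $A_o$, with a fixed upper limit $T$, we have
\begin{equation}
\int_{m^2}^Td\tau\sqrt{\tau-m^2}\left[\frac{a_1}\tau+\frac{m^2a_2}{\tau^2}\right]
=2a_1\sqrt T-\pi m\Big(a_1-\frac{a_2}2\Big)+O(m^2).
\end{equation}
The quasi-collinear limit~\cite{QC} now reads
\begin{equation}
\begin{gathered}
d\hsig=\frac{\als}{2\pi}\,dz\,dk_T^2\left[\frac{P(z)}{\tau}+\frac{m^2R(z)}{\tau^2}\right]d\hsig_0(z),\\
P=T_F\,[z^2+(1-z)^2],\qquad R=2T_F\,z(1-z).
\end{gathered}
\label{qcqg}
\end{equation}
It fixes $a_1,a_2$ for $A_e$. The replacement $w\to-w'/\pi$ then fixes them for $A_o$. The result contains $P-R/2$:
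\begin{equation}
\Delta\hsig_{qg}=\frac{\als}{2\pi}T_F\,m\int_0^1dz\,(1-3z+3z^2)\,\hsig_0[w'](z)+\Ot(m^2).
\label{qg}
\end{equation}
The same formula holds for incoming antiquarks. The CC and NC cases differ only in the Born cross section.

\section{Drell--Yan processes beyond NLO}

With two massive incoming quarks, infrared divergences fail to cancel at NNLO~\cite{BN}. We therefore take the incoming partons massless and keep the mass $m$ of one heavy flavour $h$ produced in the collision. For $h=b$ this is the four-flavour scheme. Then $\Delta\sigma$ is the power correction to be added to the five-flavour result~\cite{Gauld}. In the CC case we take $h=b$ and neglect $V_{ub}$ and $V_{cb}$.

\subsection{The linear term to all orders}

Let $\Phi$ denote the Born variables: $Q$, the rapidity of the pair and the lepton angles. We use the following properties of $d\sigma/d\Phi\,d^2\qv$ at each order in $\als$. Logarithms are ignored in the power counting.

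(a) For $q_T\sim m\ll Q$ the leading term $\cW_m(\qv,\Phi)$ is a hard factor times a convolution of mass dependent beam and soft functions. This is Eq.~(2.14) of Ref.~\cite{PSST}, with the lepton angles kept as in Ref.~\cite{EMST}. The term $\cW_m$ is even in $\qv$.

(b) For $q_T\gg m$ the distribution tends to its massless limit, with relative corrections $m^2/q_T^2$; see Eqs.~(2.17)--(2.19) of Ref.~\cite{PSST}. Let $\cW_0$ be the small-mass limit of $\cW_m$, and let a tilde denote the Fourier transform in $\qv$. Then $\widetilde\cW_m-\widetilde\cW_0$ vanishes as $b^2m^2$ at small impact parameter $b$.

(c) For $q_T\sim m$ the correction of relative order $1/Q$ is odd in $\qv$ at fixed lepton angles.

For massless quarks (c) is discussed in Ref.~\cite{EMST}. With a mass it follows from the expansion by regions~\cite{BS}. In the hard and collinear regions a term of order $Q^{-n}$ is multiplied by $(-1)^n$ when $m$ and all transverse parton momenta change sign, since the small light-cone components count as two powers. Soft momenta can in addition supply single powers of $k^+$ or $k^-$. Unless these occur in equal numbers, the integral over the overall soft rapidity is scaleless, as in the one-loop analysis of Ref.~\cite{NLP}. So the same sign rule holds. Finally, the cross section is even in $m$, because traces with an odd number of mass insertions vanish.

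Like the factorization theorem itself, this argument assumes that only the usual hard, collinear and soft regions contribute. The results of this section rest on (a)--(c).

Put $\Delta\cW=\cW_m-\cW_0$. The difference between the exact distribution and its massless limit is $\Delta\cW+\Delta_1+\Delta_2$, with $\Delta_1$ odd in $\qv$. For $q_T>m$ the three terms are of order
\[
\frac{m^2}{q_T^4},\qquad\frac{m^2}{Qq_T^3},\qquad\frac{m^2}{Q^2q_T^2}.
\]
By (\ref{split}) and (\ref{kink}), the weight is
\[
w=w|_{q_T=0}+(\mbox{a term linear in }\qv)-\tfrac12|\qv\cdot\nv|\,w'+O(q_T^2),
\]
where $\nv$ is the transverse direction of the lepton.

We now integrate the product over $\qv$. Terms odd in $\qv$ drop out. The term $\Delta\cW\,w|_{q_T=0}$ is proportional to $\Delta\widetilde\cW(b=0)$, which vanishes by (b). The products $\Delta\cW\cdot O(q_T^2)$ and $\Delta_1\cdot O(q_T)$, and the term $\Delta_2$, give $\Ot(m^2)$. Only $-\frac12|\qv\cdot\nv|\,w'\Delta\cW$ is left. With
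\[
|x|=\frac2\pi\int_0^\infty\frac{db}{b^2}\,(1-\cos bx)
\]
we arrive at
\begin{equation}
\Delta\sigma=\frac1\pi\int d\Phi\;w'(\Phi)\int_0^\infty\frac{db}{b^2}
\left[\widetilde\cW_m-\widetilde\cW_0\right](b\nv,\Phi)+\Ot(m^2).
\label{master}
\end{equation}
The integral converges at both ends and is proportional to $m$ up to logarithms. In particular, no linear term appears at any order if $w'=0$. In the terms needed below $\widetilde\cW$ does not depend on the direction of its argument.

We shall need the moments
\[
\langle f\rangle_a=\int_0^\infty dx\,x^{-1-a}\,[f(x)-f_0(x)],\qquad 0<a<2,
\]
where $f_0$ consists of the logarithms and the constant of $f$ at $x\to0$. They are the analytic continuations from $a<0$ of the Mellin transforms of $f$. For Bessel functions~\cite{GR},
\begin{equation}
\begin{gathered}
\langle2K_0\rangle_a=2^{-a-1}\Gamma^2(-\tfrac a2),\qquad
\langle xK_1\rangle_a=-\tfrac a2\langle2K_0\rangle_a,\\
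\langle4K_0^2\rangle_a=X(a)=\frac{2^{-a-1}\,\Gamma^4(-\frac a2)}{\Gamma(-a)},\qquad
\langle2xK_0K_1\rangle_a=-\frac a4X(a),\\
\langle x^2K_1^2\rangle_a=\frac{a^2(2-a)}{16(1-a)}\,X(a).
\end{gathered}
\label{mom}
\end{equation}

As a check, the Fourier transform of the bracket in (\ref{qcqg}) is
\begin{equation}
I(z,x)=2P(z)K_0(x)+R(z)\,xK_1(x),\qquad x=bm .
\label{I}
\end{equation}
Its moment $\langle I\rangle_1=\pi(P-R/2)$ reproduces (\ref{qg}). In the same way (\ref{qcqq}), with $x=(1-z)bm$, reproduces (\ref{qq}).

At order $\als^2$ the mass enters $\Delta\cW$ in exactly two ways~\cite{PSST}. Either the annihilating quarks are heavy and both come from gluons, or a heavy pair is radiated, really or virtually, by light annihilating quarks.

\subsection{Gluon--gluon processes}

This contribution exists only in the NC case. Each beam supplies a factor (\ref{I}), so (\ref{master}) requires $\langle I(z_1,x)I(z_2,x)\rangle_1$. Near $a=1$,
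\begin{equation}
X(a)=4\pi^2(a-1)+O\big((a-1)^2\big).
\label{X}
\end{equation}
By (\ref{mom}), all terms containing the splitting function $P$ therefore vanish. The remaining moment is $\langle x^2K_1^2\rangle_1=-\pi^2/4$. For each of the two assignments of $h$ and $\bar h$ to the beams we find
\begin{equation}
\Delta\hsig_{gg}=-\pi\Big(\frac{\als}{2\pi}\Big)^2T_F^2\,m\int dz_1dz_2\;
z_1(1-z_1)\,z_2(1-z_2)\,\hsig_0[w'](z_1,z_2).
\label{gg}
\end{equation}
Here and below the remainder $\Ot(m^2)$ is omitted. Convoluting (\ref{qg}) with the heavy quark density of the other beam would have suggested a term $m\ln(Q/m)$. No such term is present.

\subsection{Quark--antiquark processes with a heavy pair}

The weight does not resolve the pair. Its real and virtual contributions are therefore given by the dispersion integral~\cite{KKKS}
\begin{equation}
\begin{gathered}
\hsig_{\rm pair}=\frac{\als T_F}{3\pi}\int_0^\infty\frac{d\lambda^2}{\lambda^2}\,
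\rho\Big(\frac{\lambda^2}{m^2}\Big)\,\hsig_1(\lambda),\\
\rho(x)=\Big(1+\frac2x\Big)\sqrt{1-\frac4x}\;\theta(x-4),
\end{gathered}
\label{disp}
\end{equation}
where $\hsig_1(\lambda)$ is the $O(\als)$ correction with a gluon of mass $\lambda$. The argument of Section~4.1 applies also to $\hsig_1$, whose integrands depend on $\lambda^2$. Its linear term is thus $-\hsig_0[w']/\pi$ times the change of the first moment in $k_T$ of the leading-power emission spectrum.

The squared amplitude for the emission is proportional to~\cite{BB}
\[
\frac{t^2+u^2+2\hat s(Q^2+\lambda^2)}{tu}-Q^2\lambda^2\Big(\frac1{t^2}+\frac1{u^2}\Big).
\]
In the collinear region $t=-(k_T^2+z\lambda^2)/(1-z)$, $u=-(1-z)\hat s$ and $Q^2=z\hat s$. In the soft region the expression reduces to $2\hat s/\tau$, where now $\tau=k_T^2+\lambda^2$.

We assign the gluon to one leg or the other according to the sign of its rapidity relative to the lepton pair. This means $1-z>\sqrt\tau/Q$. Each leg then radiates with density $(\als C_F/2\pi)F\,dz\,dk_T^2$, where
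\begin{equation}
F=\frac{1+z^2}{k_T^2+z\lambda^2}\,\frac1{(1-z)_+}
-\frac{z(1-z)\lambda^2}{(k_T^2+z\lambda^2)^2}
+\delta(1-z)\,\frac1\tau\ln\frac{Q^2}\tau .
\end{equation}

The moments of all three terms follow from
\[
\int_0^\infty dk_T^2\,\frac{k_T}{(k_T^2+\lambda^2)^{1+\delta}}
=\lambda^{1-2\delta}\,\frac{\Gamma(\frac32)\Gamma(\delta-\frac12)}{\Gamma(1+\delta)},
\]
taken at $\delta=1$, at $\delta=0$, and differentiated at $\delta=0$. The continuation to $\delta=0$ is equivalent to subtracting the massless integrand. We obtain
\begin{equation}
\begin{gathered}
\int dk_T^2\,k_T\,\big[F-F|_{\lambda=0}\big]
=-\pi\lambda\left[S_0(z)+\delta(1-z)\Big(\ln\frac{Q^2}{\lambda^2}+2-2\ln2\Big)\right],\\
S_0(z)=\sqrt z\left[\frac{1+z^2}{(1-z)_+}+\frac{1-z}2\right].
\end{gathered}
\label{gluon}
\end{equation}

Now we insert the small-$\lambda$ expansion of $\hsig_1$ in (\ref{disp}), using $\rho(x)=1+O(x^{-2})$ at large $x$. The logarithms and constants of $\hsig_1$ give logarithms and constants, and its $\Ot(\lambda^2)$ terms give $\Ot(m^2)$. A term $\lambda^{2s}$ with $0<s<1$ gives an $m$-independent part plus $m^{2s}\cM(s)$, where
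\begin{equation}
\cM(s)=\int_0^\infty dx\,x^{s-1}[\rho(x)-1]
=4^s\,\frac{3(1-s)}{3-2s}\,\frac{\Gamma(-s)\Gamma(\frac32)}{\Gamma(\frac32-s)} .
\label{M}
\end{equation}
The last form follows from the substitution $x=4/v$ and continuation from $s<0$. In particular,
\[
\cM(\tfrac12)=-\frac{3\pi}2,\qquad \frac{\cM'(\frac12)}{\cM(\frac12)}=4\ln2-3 .
\]
The same mechanism, with the same factor $\cM(\frac12)$, produces the linear light-quark mass term in the pole mass~\cite{Pole}.

Combining (\ref{gluon}) and (\ref{M}), and putting $L=\ln(Q^2/m^2)$, we find for each leg
\begin{equation}
\begin{gathered}
\Delta\hsig_{\rm pair}=-\pi\Big(\frac{\als}{2\pi}\Big)^2C_FT_F\,m\int_0^1dz\,S(z)\,\hsig_0[w'](z),\\
S(z)=S_0(z)+\delta(1-z)\,(L+5-6\ln2).
\end{gathered}
\label{pair}
\end{equation}
The logarithm $L$ is understood to stand inside the integral over the Born phase space.

\subsection{Logarithms of higher orders}

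The evolution equations~\cite{CSS,PSST} allow one to write, for each pair of flavours,
\begin{equation}
\widetilde\cW=U(Q,m)\,e^{L\cK(b)}\,F_1(b)F_2(b)\,\frac{d\hsig_0}{d\Phi}.
\end{equation}
The rapidity kernel $\cK$ and the distributions $F_{1,2}$ are normalized at the scale $m$ and do not contain $L$. From here on $\als=\als(m)$, and the parton densities are also taken at $m$. The factor
\[
U=\exp\Big(-\frac{\als C_F}{2\pi}L^2+\dots\Big)
\]
contains the hard function and the evolution between $Q$ and $m$. It is the same in $\widetilde\cW_m$ and $\widetilde\cW_0$.

At one loop
\[
e^{L\cK}=\Big(\frac{bm}{b_0}\Big)^{-\eta},\qquad
\eta=\frac{2\als C_F}\pi L,\qquad b_0=2e^{-\gamma_E}.
\]
The mass corrections to $\cK$ and to $F_1F_2$ start at order $\als^2$. The highest terms in the coefficient of $U$ are thus $\als^nL^{n-1}$, and they come from $L\,(bm/b_0)^{-\eta}\Delta\cK$ alone.

For a massive gluon, the Fourier transform of the $\ln Q^2$ term of $F$, summed over both legs, gives the $b$-dependent part $(\als C_F/\pi)\,2K_0(b\lambda)$ of $\cK$. The dispersion integral then yields
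\begin{equation}
\int_0^\infty\frac{db}{b^{1+a}}\,\Delta\cK
=\frac{\als^2C_FT_F}{3\pi^2}\,m^a\,\langle2K_0\rangle_a\,\cM(\tfrac a2).
\end{equation}
Eq.~(\ref{master}) requires this at $a=1+\eta$. For the sum of both legs we get
\begin{equation}
\begin{gathered}
\Delta\hsig_{q\bar q}=-\frac{\als^2C_FT_F}{2\pi}\,m\,L\,H(\eta)\,U\,\hsig_0[w'],\\
H(\eta)=b_0^{\eta}\,\frac{1-\eta}{\Gamma(2-\frac\eta2)}
\left[\frac{\Gamma(-\frac{1+\eta}2)}{\Gamma(-\frac12)}\right]^3
=1+\Big(4\ln2-\frac72\Big)\eta+\dots
\end{gathered}
\label{towerqq}
\end{equation}
At lowest order this agrees with the logarithm in (\ref{pair}). Together with $U$ times the non-logarithmic parts of (\ref{gg}) and (\ref{pair}), it fixes the terms $m\,\als^nL^{2n-3}$ and $m\,\als^nL^{2n-4}$ for every $n\ge2$.

In the gluon--gluon channel the highest terms multiplying $U$ are $\als^nL^{n-2}$. They follow from (\ref{mom}) at $a=1+\eta$:
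\begin{equation}
\begin{aligned}
\Delta\hsig_{gg}={}&\frac m\pi\Big(\frac{\als}{2\pi}\Big)^2b_0^\eta X(a)\,U\int dz_1dz_2\,\hsig_0[w'](z_1,z_2)\\
&\times\left[P_1P_2-\frac a4(P_1R_2+R_1P_2)+\frac{a^2(2-a)}{16(1-a)}R_1R_2\right],
\end{aligned}
\label{towergg}
\end{equation}
where $P_i=P(z_i)$ and $R_i=R(z_i)$. By (\ref{X}), the terms which vanished at NNLO reappear at order $m\,\als^3L$. Both series converge for $\eta<1$.

\section{Subtraction terms on the hadronic level}

We write $(A\otimes f)(x)=\int_x^1(dz/z)\,A(z)f(x/z)$. At NLO the subtraction of Ref.~\cite{SANC} is, for each leg, the Born cross section $\hsig_0[w]$ with the quark density $f_i$ replaced by $\als/2\pi$ times
\[
\left[C_F\frac{1+z^2}{1-z}\Big(\ln\frac{\mu^2}{m_i^2}-1-2\ln(1-z)\Big)\right]_+\!\otimes f_i
+\ln\frac{\mu^2}{m_i^2}\;P\otimes g .
\]
By (\ref{qq}) and (\ref{qg}), the massive cross section so subtracted exceeds the \MSbar\ one by
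\begin{equation}
\begin{gathered}
\Delta\sigma_{\rm NLO}=\frac{\als}{2\pi}\sum_{ij}\int dx_1dx_2
\left[m_id_i(x_1)f_j(x_2)+m_jf_i(x_1)d_j(x_2)\right]\hsig_0^{ij}[w'],\\
d_i=C_F\,(1+z+z^2)\otimes f_i+T_F\,(1-3z+3z^2)\otimes g .
\end{gathered}
\label{hadNLO}
\end{equation}
Subtracting (\ref{hadNLO}) as well leaves an error $\Ot(m^2)$. Different definitions of the momentum fraction of a massive parton affect only this error. The gluon term with $m_i=m_c$ is also the physical charm mass correction to $gs\to Wc$.

For a produced heavy flavour, Eqs.~(\ref{gg}) and (\ref{pair}) give the complete NNLO linear term
\begin{equation}
\begin{aligned}
\Delta\sigma_{\rm NNLO}={}&-\pi\Big(\frac{\als}{2\pi}\Big)^2m\int dx_1dx_2\,\bigg\{
T_F^2\,\tilde g(x_1)\,\tilde g(x_2)\sum_{ij=h\bar h,\,\bar hh}\hsig_0^{ij}[w']\\
&+C_FT_F\sum_{ij\ {\rm light}}\Big[(S\otimes f_i)(x_1)f_j(x_2)+f_i(x_1)(S\otimes f_j)(x_2)\Big]\hsig_0^{ij}[w']\bigg\},
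\end{aligned}
\label{hadNNLO}
\end{equation}
where $\tilde g=[z(1-z)]\otimes g$. The first term is absent in the CC case. Both formulas need only a Born calculation.

\section{Conclusions and numerical estimates}

The following numbers are direct evaluations of the formulas in a simple model; no Monte Carlo calculation was made. We take $Q=91.19$~GeV, a symmetric cut $p_c=25$~GeV and no rapidity cut. With $c^2=1-4p_c^2/Q^2$,
\[
\frac{\hsig_0[w']}{\hsig_0[w]}=\frac{4p_c\,(1+c^2)}{Q^2c^2\,(1+c^2/3)}=0.0237\ {\rm GeV}^{-1}.
\]
For quark densities proportional to $x^{-3/2}$ at $x\ll1$, the convolutions with $1+z+z^2$ and $S_0$ become the factors $142/105$ and $-11/4$.

For the regulator mass $66$~MeV used in Ref.~\cite{SANC}, Eq.~(\ref{qq}) gives a relative correction $9\cdot10^{-4}\als$. This is consistent with the agreement between the two schemes found there. For $m_b=4.62$~GeV the pair term of (\ref{hadNNLO}) gives
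\[
\frac{\Delta\sigma}{\sigma_0}=-0.047\,\als^2,
\]
which is between $-0.08\%$ and $-0.23\%$ for $\als$ between $0.13$ and $0.22$. For comparison, $(\als/\pi)^2m_b^2/Q^2=0.00026\,\als^2$.

These are fixed-order figures, and the factor $U$ will reduce them. For the $b$ quark at the $Z$ peak $\eta$ is close to 1. A resummed prediction should therefore use (\ref{master}) with the full Sudakov factor rather than the series (\ref{towerqq}). Rapidity cuts also matter, since a Born event at the cut has a lepton rapidity difference $2\,{\rm arccosh}(Q/2p_c)$. This equals $2.42$ in our example, so with a rapidity cut of $1.2$ only NC events below the peak contribute.

In summary, the massive and massless schemes differ by a term linear in the mass whenever the Born cross section with weight $w'$ is nonzero. Extrapolations in the mass should allow for this term, and the product cuts of Ref.~\cite{SS} remove it. We have obtained it completely at NLO and, assuming factorization, at NNLO for a produced heavy flavour in the NC process and for the $b$ quark in the CC process. The NNLO charm term of the CC process and the complete N$^3$LO term are not obtained here. They follow from (\ref{master}) once further massive beam and soft functions are known.

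\end{document}
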